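\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Net}{\mathcal N}
\newcommand{\R}{\mathscr R}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\sP}{\#\mathrm P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\lp}{\operatorname{loops}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{The complexity of counting idempotents\\ in planar diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
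We prove that counting the idempotents in a given $\R$-class is $\sP$-complete for each of the Jones (or Temperley--Lieb), Motzkin and Kauffman monoids. This holds already in the lowest rank for which the answer is not immediate. The Kauffman case says that counting the meanders with prescribed upper arches is $\sP$-complete. We also show that counting the inverses of an element is $\sP$-complete in all three monoids, and that computing a row sum of the meander matrix is $\sP$-hard for every positive rational loop weight other than $1$.
\end{abstract}

\section{Introduction}\label{sect-intro}

The Jones monoid $\J_n$, the Motzkin monoid $\M_n$ and the Kauffman monoid $\K_n$ consist of planar diagrams, multiplied by stacking. Their idempotents are easy to recognise, but have proved difficult to count. For the non-planar diagram monoids, Dolinka et al.\ \cite{D1} found formulae and recurrences, both for the total number of idempotents and for the numbers in various Green's classes. For the planar monoids, the sequel \cite{D2} gives algorithms with exponential running time. Its authors express the belief that no closed form is to be expected, and point out that their counts include the meandric numbers. The evidence for this belief has been that nobody knows how to count meanders.

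A formula should at least provide an efficient way to compute its value \cite{Wilf}. The purpose of this article is to show that no such formula exists for the number of idempotents in an $\R$-class, unless every problem in $\sP$ can be solved in polynomial time. An $\R$-class consists of the diagrams with a given upper half, and general purpose software counts idempotents one such class at a time \cite[Algorithm 10]{EEMP}. In the Brauer monoid, this number depends only on the degree and the rank. We prove the following.
\begin{itemize}
\item Counting the idempotents in an $\R$-class is $\sP$-complete for $\K_n$ in rank $1$, for $\M_n$ in rank $1$, and for $\J_n$ in rank $2$. In lower ranks the problem is trivial.
\item Given a system of arches above a line, it is $\sP$-complete to count the systems of arches below the line that close it up into a meander.
\item For each fixed positive rational $q\ne1$, it is $\sP$-hard to compute a row sum of the meander matrix, which is the Gram matrix of the Temperley--Lieb algebra with loop weight $q$.
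\end{itemize}
These results concern individual $\R$-classes. We do not determine the complexity of the total number of idempotents as a function of $n$ alone, or of the meandric numbers; see Remark \ref{rem-total}.

The difficulty in proving hardness is that the input is only half of a diagram, essentially a plane tree. The other half ranges over all possibilities, and there is no evident way to confine its arches to a gadget. We overcome this by padding the input with many small arches or isolated points, and then continuing the resulting count to \emph{negative} amounts of padding. The continuation isolates those lower halves in which positive and negative padding balance in every face, and these can be made to encode a hard problem. For the Kauffman monoid the continuation is polynomial interpolation. In the other cases it is an analytic continuation, carried out numerically with exponential accuracy.

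The article is arranged as follows. Section \ref{sect-existing} discusses earlier work and states the results that we take from complexity theory. Section \ref{sect-prelim} translates our problems into the language of noncrossing partitions. Section \ref{sect-K} treats the Kauffman monoid and meanders (Theorem \ref{thm-K}). Section \ref{sect-JM} treats the Jones and Motzkin monoids and the meander matrix (Theorem \ref{thm-JM}). Section \ref{sect-end} gives an application to inverses, and some remarks. For background, see \cite{Howie} on semigroups and \cite{NS} on noncrossing partitions.

\section{Existing results}\label{sect-existing}

Di Francesco, Golinelli and Guitter \cite{DGG} found a product formula for the determinant of the meander matrix. The sum of all its entries is the meander polynomial, for which no formula is known. The closest work to ours concerns meanders with one side restricted. Goulden, Nica and Puder \cite{GNP} enumerated the meanders whose upper half is an interval partition, and Fukuda and Nechita \cite{FN} obtained generating series for further classes with one shallow side. The description of meanders by pairs of noncrossing partitions is standard \cite{Hall,GNP}. Cori and Hetyei \cite{CH} relate meanders to spanning hypertrees, and Kauffman \cite{Kauffman} discusses their connection with idempotents. We know of no earlier hardness result for the problems considered here.

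Loop sums on an arbitrary plane graph are evaluations of its Tutte polynomial, whose complexity is understood \cite{JVW,Vertigan}. There the input specifies every place at which strands may interact, so those results do not apply to our problems. We do use the interpolation method of that subject, which goes back to Valiant, together with the classical star--mesh transformation, Watson's lemma and Richardson extrapolation.

All reductions are polynomial-time Turing reductions. Diagrams are given by listing their blocks, so the degree is part of the input. We rely on the following facts.

\begin{thm}\label{thm-known}\leavevmode
\begin{itemize}
\item[\rm(i)] Counting the perfect matchings of a graph is $\sP$-complete \cite{Valiant}.
\item[\rm(ii)] Counting the independent sets of a planar bipartite graph is $\sP$-complete \cite{Vadhan}.
\item[\rm(iii)] Given a planar graph, one can represent, in polynomial time, its vertices by disjoint horizontal segments and its edges by vertical segments, so that each edge joins the segments of its two ends and meets no other vertex segment \cite{RT,TT}.
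\end{itemize}
\end{thm}

\section{Idempotents and noncrossing partitions}\label{sect-prelim}

\subsection{Definitions and preliminaries}

An element of $\M_n$ is a planar partial matching of $n$ upper and $n$ lower points, and $\J_n$ is the submonoid of perfect matchings. The \emph{rank} of an element is the number of strings joining the two rows. Cutting these strings gives its \emph{upper half} and its \emph{lower half}. Any two halves of the same rank form a unique element, and a \emph{projection} is an element whose halves are mirror images. The Kauffman monoid is $\K_n=\mathbb N\times\J_n$, where the first coordinate accumulates the loops formed in products.

An element $\alpha\in\M_n$ is idempotent if and only if $\alpha^2$ has the same rank as $\alpha$. The idempotents of $\K_n$ are the pairs $(0,\alpha)$ for which $\alpha\in\J_n$ is idempotent and no loop is formed in $\alpha^2$ \cite[Section 3]{D2}. All three monoids are $\mathscr H$-trivial. Two elements of $\J_n$ or $\M_n$ are $\R$-related if and only if they have the same upper half, and the $\R$-class of $(0,\alpha)$ in $\K_n$ is $\{0\}\times R_\alpha$ \cite{Wilcox,DEG,LF}.

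We write $e_{\J}(\alpha)$, $e_{\M}(\alpha)$ and $e_{\K}(\alpha)$ for the number of idempotents in the $\R$-class of $\alpha$ in the respective monoid, identifying $\alpha$ with $(0,\alpha)$ in the last case. These functions clearly belong to $\sP$. Every element of $\J_n$ of rank at most $1$, and every element of $\M_n$ of rank $0$, is idempotent, so in these ranks the count is a Catalan or Motzkin number. For $n\geq1$ there are no idempotents of rank $0$ in $\K_n$.

\subsection{Three counting problems}

Place the elements $1,\ldots,m$ around a circle, and call the arc from $i$ to $i+1\pmod m$ \emph{gap} $i$. Let $\NC(m)$ be the lattice of noncrossing partitions, and write $|\sigma|$ for the number of blocks of $\sigma\in\NC(m)$. Drawn as convex polygons, these blocks cut the disc into \emph{faces}, and we identify a face with its set of gaps. Going around a face $f$, we meet $|f|$ gaps alternating with $|f|$ distinct blocks, which we call the \emph{ports} of $f$. The graph joining each face to its ports is a tree with $m$ edges.

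For $\rho,\sigma\in\NC(m)$, let $\Gamma(\rho,\sigma)$ be the bipartite multigraph with a vertex for each block of $\rho$ and of $\sigma$, and with an edge for each element, joining the two blocks that contain it. Let $c(\rho,\sigma)$ be its number of components. Replacing each element by two points and tracing the outlines of the blocks identifies $\NC(m)$ with the arch configurations on $2m$ points. If we draw $\rho$ above a line and $\sigma$ below it, then Euler's formula gives the number of loops:
\begin{equation}\label{eq-loops}
\lp(\rho,\sigma)=2c(\rho,\sigma)+m-|\rho|-|\sigma|.
\end{equation}
The \emph{meander matrix} has entries $q^{\lp(\rho,\sigma)}$. The pair $(\rho,\sigma)$ is a \emph{meander} if there is only one loop, which happens exactly when $\Gamma(\rho,\sigma)$ is a tree. Define
\begin{align*}
\sT(\rho)&=\#\{\sigma\in\NC(m):\Gamma(\rho,\sigma)\text{ is a tree}\},\\
\sJ(\rho;u,v)&=\#\{\sigma\in\NC(m):u,v\text{ lie in the same component of }\Gamma(\rho,\sigma)\},\\
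\sZ_q(\rho)&=\sum_{\sigma\in\NC(m)}q^{\lp(\rho,\sigma)}.
\end{align*}
For a noncrossing partial matching $A$ of $m$ points, and a point $v$ matched in $A$, let $\sM(A;v)$ be the number of noncrossing partial matchings $B$ such that $v$ lies on a cycle of $A\cup B$. Here a double edge counts as a cycle. All four quantities are invariant under rotation.

\begin{lemma}\label{lem-translate}
In each of the following cases, a projection $\alpha$ with the stated property can be constructed in polynomial time.
\begin{itemize}
\item[\rm(i)] $\sT(\rho)=e_{\K}(\alpha)$, where $\alpha$ has rank $1$.
\item[\rm(ii)] $\sM(A;v)=e_{\M}(\alpha)$, where $\alpha$ has rank $1$.
\item[\rm(iii)] $\sJ(\rho;u,v)=e_{\J}(\alpha)$, where $\alpha$ has rank $2$, provided that $\{u\}$ and $\{v\}$ are distinct blocks of $\rho$ which can be merged without creating a crossing.
\end{itemize}
\end{lemma}

\begin{proof}
(i) and (ii). Deleting the last point of a noncrossing matching in which that point is matched leaves one loose string. This is a bijection onto the halves of rank $1$. An element has a square of rank $1$ exactly when the loose strings of its two halves are connected, that is, when the deleted point lies on a cycle. This gives (ii), after a rotation that makes $v$ the last point. In (i) there must also be no other loop.

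(iii). Rotate so that $v=m$. Delete $m$ from $\rho$ and mark the block $\{u\}$. If $m$ is a singleton of $\sigma$, then $\sigma$ is not counted. Otherwise, delete $m$ from $\sigma$ and mark what remains of its block. We obtain, bijectively, all the rank $1$ elements with a fixed upper half in the planar partition monoid of degree $m-1$. Such an element is idempotent exactly when the two marked blocks are connected. The standard isomorphism from that monoid to $\J_{2m-2}$ doubles ranks \cite{HR}.
\end{proof}

For a vector $l=(l_1,\ldots,l_m)$ of positive integers, let $\rho[l]$ be obtained from $\rho$ by inserting $l_i-1$ singleton blocks into gap $i$, for each $i$. For any vector $r$ indexed by the gaps, and any set $f$ of gaps, we write $r(f)=\sum_{i\in f}r_i$.

\section{The Kauffman monoid and meanders}\label{sect-K}

\subsection{Negative padding}

A \emph{signing} of $\rho\in\NC(m)$ labels half of the gaps $+$ and the other half $-$, in such a way that the two ends of each $+$ gap lie in the same block of $\rho$. For a positive integer $l$, let $\rho_l$ be obtained by inserting $l-1$ singletons into every $-$ gap. A face is \emph{alternating} if the signs of its gaps alternate cyclically.

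\begin{prop}\label{prop-negative}
There are integers $\chi_1,\chi_2,\ldots$, with $\chi_1=\chi_2=1$ and $\chi_3=2$, such that the following holds. For every signed $\rho\in\NC(m)$, the number $\sT(\rho_l)$ is a polynomial in $l$ of degree at most $3m$, whose value at $l=-1$ is
\begin{equation}\label{eq-negative}
(-1)^{m/2}\sum_\sigma\ \prod_{f\text{ a face of }\sigma}\chi_{|f|/2}.
\end{equation}
The sum is over all $\sigma\in\NC(m)$ such that $\Gamma(\rho,\sigma)$ is a tree and every face of $\sigma$ is alternating.
\end{prop}

\begin{proof}
Let $\tau$ be a noncrossing partition of the padded set, and let $\sigma$ be its restriction to the original elements. The new blocks of $\rho_l$ are leaves of $\Gamma(\rho_l,\tau)$. So this graph is a tree if and only if $\Gamma(\rho,\sigma)$ is a tree and every block of $\tau$ contains an original element. Hence
\[
\sT(\rho_l)=\sum_{\Gamma(\rho,\sigma)\text{ a tree}}\ \prod_f w_f(l),
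\]
where $w_f(l)$ counts the noncrossing assignments of the new elements of $f$ to the ports of $f$.

If $|f|=1$, then $w_f=1$. Otherwise, regard $f$ as a polygon whose vertices are its gaps and ports. By a \emph{diagonal} we mean a chord from a $-$ gap to a port that is not adjacent to it. An assignment uses a noncrossing set $H$ of diagonals. If $s_g$ of these start at the gap $g$, then the $l-1$ new elements of $g$ are divided into $s_g+2$ consecutive groups, of which only the first and last may be empty. Thus
\[
w_f(l)=\sum_H\ \prod_{g\text{ a $-$ gap of }f}\binom l{s_g+1}.
\]
This is a polynomial of degree at most $3|f|$. If $f$ has $k$ gaps of sign $-$, then
\[
w_f(-1)=(-1)^k\chi(f),\qquad\text{where}\qquad\chi(f)=\sum_H(-1)^{|H|}.
\]

Suppose $g,p,g^+,p',g'$ are consecutive vertices of the polygon, where $g$ is a $-$ gap and $g^+$ is a $+$ gap. Given $H$, travel around the polygon from $p'$, away from $p$. Let $h$ be the first $-$ gap that is joined to $p$, either by a member of $H$ or because $h=g$. A diagonal crossing the chord $hp'$ would either cross $hp$, or join $p$ to an earlier $-$ gap, so no member of $H$ crosses $hp'$. Unless $h=g'$, the chord $hp'$ is a diagonal, and adding it to or removing it from $H$ does not change $h$. This sign-reversing involution has two consequences.
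\begin{itemize}
\item[(a)] If $g'$ is a $+$ gap, then $\chi(f)=0$.
\item[(b)] If $g'$ is a $-$ gap and $|f|\geq3$, then only the sets $H$ containing $g'p$ survive. So $\chi(f)=-\chi(f')$, where $f'$ is the polygon with $g^+$ and $p'$ deleted.
\end{itemize}

Next, if $\Gamma(\rho,\sigma)$ is a tree, then every face has a $-$ gap. For if all gaps of $f$ were $+$, then $f$ would not contain every gap, so some port of $f$ would not be a singleton. The elements at which $f$ meets its non-singleton ports would then form a closed trail in $\Gamma(\rho,\sigma)$.

By (a), a face with $w_f(-1)\ne0$ therefore has no two consecutive $+$ gaps, and so has at least as many $-$ gaps as $+$ gaps. The two totals are equal, so every face in a nonzero term is alternating. Let $\chi_j$ be the value of $\chi$ on an alternating face with $2j$ gaps. This gives \eqref{eq-negative}.

A face with two gaps has no diagonals, so $\chi_1=1$ and $\chi(--)=1$. A face with signs $---$ has three diagonals, crossing pairwise, so $\chi(---)=-2$. Now (b) gives $\chi_2=\chi(--)=1$ and $\chi_3=-\chi(---)=2$.
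\end{proof}

\subsection{Networks}

A \emph{network} $\Net$ consists of a finite set of vertices, some \emph{edges} with rational weights, and some \emph{triples} of vertices. A \emph{state} declares each edge open or closed, and chooses a partition of each triple. An open edge contributes the factor $1$, and a closed edge contributes its weight. A triple contributes $5$ if its partition has one block, and $2$ otherwise. A state is \emph{spanning} if we obtain a spanning tree by taking the closed edges, together with a path through each block of each triple. Let $W(\Net)$ be the sum, over all spanning states, of the product of these factors. A network is \emph{plane} if it is drawn without crossings, each triple being drawn as a three-pointed star.

We realise networks using the following signed configurations, which we call \emph{ladders}. The elements, in cyclic order, are
\[
a_1,b_1,c_1,\ a_2,b_2,c_2,\ \ldots,\ a_t,b_t,c_t,\ d_t,d_{t-1},\ldots,d_1,
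\]
except that for some indices $i<t$, called \emph{special}, two more elements $x_i,y_i$ are inserted between $c_i$ and $a_{i+1}$. The gaps $a_ib_i$, $b_ic_i$ and $x_iy_i$ are labelled $+$, and the remaining half of the gaps are labelled $-$.

\begin{lemma}\label{lem-ladder}
Let $\rho$ be a noncrossing partition of a ladder for which these labels form a signing. Suppose the chords $b_id_i$ form a forest on the set of blocks of $\rho$. Let $\Net$ be the network whose vertices are the components of this forest, with
\begin{itemize}
\item an edge of weight $2$ joining the components of $b_i$ and $b_{i+1}$, for each non-special $i<t$;
\item a triple on the components of $b_i$, $x_i$ and $b_{i+1}$, for each special $i$.
\end{itemize}
Then the sum over $\sigma$ in \eqref{eq-negative} equals $W(\Net)$.
\end{lemma}

\begin{proof}
Define a height that rises by $1$ across each $+$ gap and falls by $1$ across each $-$ gap. We normalise it so that $b_i,d_i,x_i,a_{i+1}$ have height $i$, and $c_i,y_i$ have height $i+1$. Suppose every face of $\sigma$ is alternating. The gaps between two elements of a block form a union of faces, so each block has constant height.

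If $z,z'$ are cyclically consecutive elements of a block, then the gap after $z$ and the gap before $z'$ have opposite signs. Summing over the block, we see that it contains equally many elements flanked by $++$ and by $--$. These are the elements $b_i$ and $d_i$, respectively. So $b_i$ and $d_i$ lie in the same block for every $i$.

The chords $B_i=b_id_i$ cut the disc into rooms, which can be treated independently. The two end rooms each contain one singleton and one face with two gaps, and have weight $1$. The room between $B_i$ and $B_{i+1}$ contains, in cyclic order, the items
\[
B_i,\ c_i,\ a_{i+1},\ B_{i+1}\qquad\text{or}\qquad B_i,\ c_i,\ x_i,\ y_i,\ a_{i+1},\ B_{i+1}.
\]
Their heights alternate between $i$ and $i+1$, and the gaps between them alternate in sign. The admissible partitions of these items are therefore exactly the noncrossing partitions whose blocks have constant height. The first and second items belong to the same vertex of $\Net$, as do the third and fourth, and the fifth and sixth.

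With four items, the discrete partition has weight $\chi_2=1$. There are two other partitions, each of weight $\chi_1^2=1$, and each joins the two vertices. This is an edge of weight $2$.

With six items, the discrete partition has weight $\chi_3=2$. Each pair of vertices is joined by two partitions having a single block of size $2$, and these have weight $\chi_1\chi_2=1$. Five partitions remain: two with a block of size $3$, and three with two blocks of size $2$. Each has weight $\chi_1^3=1$, and joins the three vertices as a tree. This is a triple.

Finally, $\Gamma(\rho,\sigma)$ is a tree exactly when the corresponding state is spanning.
\end{proof}

For example, take $t=2$ with no special index, and let $\rho$ have blocks $\{a_i,b_i,c_i\}$ and $\{d_i\}$. Choosing the pair of elements that connects the two large blocks, we find directly that
\[
\sT(\rho_l)=\sum_{i,j=0}^2\binom{l-1+i+j}{i+j}\binom{3l+3-i-j}{4-i-j}.
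\]
At $l=-1$ this equals $2$, which is the value of $W$ on a single edge of weight $2$.

\begin{prop}\label{prop-network}
Fix a finite set $\Omega$ of rationals. Computing $W(\Net)$, for plane networks with edge weights in $\Omega$, reduces to computing $\sT$.
\end{prop}

\begin{proof}
We may assume that $\Net$ is connected. Draw its vertices as disjoint topological discs, stretched along the incidences. Each edge then becomes a short segment joining two discs. Each triple becomes a short segment joining two of its discs, with the third disc touching the segment from one side.

Choose a simple oriented arc $\Theta$ that contains all these segments, crosses the discs transversally, and has the third disc of each triple on its left. This can be done in polynomial time, with polynomially many crossings. For instance, start from a grid drawing in which the short segments are vertical and lie on different vertical lines. Let $\Theta$ run alternately up and down these lines, adding extra lines where its direction must be reversed.

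Thicken $\Theta$ to a narrow strip. At its $i$th passage through a disc, place $a_i,b_i,c_i$ on the left side of the strip and $d_i$ on the right. Where the third disc of a triple touches the strip, place $x_i,y_i$. This is a ladder. Let the blocks of $\rho$ be given by the pieces of the discs that lie outside the strip. Then $\rho$ is noncrossing. Each disc is cut by disjoint passages, so its pieces and the chords $b_id_i$ form a tree.

By Proposition \ref{prop-negative} and Lemma \ref{lem-ladder}, interpolation in $l$ computes $W$ for a network with the same vertices and triples as $\Net$. It has an edge of weight $2$ for every two consecutive passages not separated by a triple. These edges include all the edges of $\Net$, and we regard the others as edges of $\Net$ of weight $0$.

It remains to correct the weights. By inserting tiny discs along $\Theta$, we may replace any edge by a path of $j$ edges of weight $2$. Such a path has weight $2^j$ when it joins its ends, and $j2^{j-1}$ when it does not. Up to a known factor, it is an edge of weight $2/j$. Use one value $j_\omega$ for all edges whose intended weight is $\omega\in\Omega\cup\{0\}$. Since $W$ is a polynomial in this fixed number of weights, and its degree is at most the number of edges, multivariate interpolation gives $W(\Net)$.
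\end{proof}

\begin{thm}\label{thm-K}
Computing $\sT(\rho)$, the number of meanders with upper arch configuration $\rho$, is $\sP$-complete. So is computing $e_{\K}(\alpha)$ for projections $\alpha$ of rank $1$.
\end{thm}

\begin{proof}
Let $G=(V,E)$ be a graph with $|V|$ even. Form a network $\Net_G$ on $V\cup\{o\}$ as follows. For each $uv\in E$, take a triple on $\{o,u,v\}$ and three edges $ou$, $ov$, $uv$ of weight $-1$. Group the acyclic states of this gadget according to the partition they induce on $\{o,u,v\}$.
\begin{itemize}
\item The discrete partition has weight $2$.
\item Each partition with two blocks has weight $2-2=0$.
\item The partition with one block has weight $5-3\cdot2\cdot2+2\cdot3=-1$.
\end{itemize}
So each gadget joins all three of its vertices or none of them. In a spanning state every vertex of $V$ is joined to $o$ exactly once. Hence
\[
W(\Net_G)=(-1)^{|V|/2}\,2^{|E|-|V|/2}\cdot\#\{\text{perfect matchings of }G\}.
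\]

We now remove the crossings. Call a path through new vertices a \emph{wire} if it has an even number of edges, with weights alternately $1$ and $-1$. The states that omit one edge of a wire cancel. So, up to a known sign, a wire identifies its ends. Draw each gadget as a small plane triangle on three new vertices, and connect these to $o,u,v$ by wires. We can draw and subdivide the wires so that there are polynomially many crossings, each between two edges of weight $1$ with four distinct ends, and no edge is crossed twice.

At a crossing, delete the two edges. Join their four ends to a new vertex by edges of weight $4$, and join cyclically consecutive ends by edges of weight $-1$. By the star--mesh transformation, the star is equivalent to a complete graph with unit weights, with an overall factor of $16$. The four negative edges cancel the sides of this complete graph and leave its diagonals. The transformation is valid in the presence of triples, because for each fixed state of the triples we are counting weighted spanning trees of a contracted graph.

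We obtain a plane network with weights in $\{1,-1,4\}$, whose value is a known nonzero multiple of $W(\Net_G)$. The theorem follows from Proposition \ref{prop-network}, Theorem \ref{thm-known}(i) and Lemma \ref{lem-translate}(i).
\end{proof}

\section{The Jones and Motzkin monoids}\label{sect-JM}

\subsection{Face sums}

The remaining counts are not polynomials in the amount of padding, but they share a common form. Fix real algebraic numbers $\lambda,\lambda'$ with $|\lambda'|<\lambda$, and put
\[
I_k=\frac1{2\pi}\int_{\lambda'}^{\lambda}x^k\sqrt{(\lambda-x)(x-\lambda')}\,dx\qquad(k\geq0).
\]
For $(\lambda',\lambda)=(-1,3)$, this is the $k$th Motzkin number. For $(\lambda',\lambda)=((1-\sqrt q)^2,(1+\sqrt q)^2)$ with $q>0$, the moment formula for the free Poisson law \cite{NS} gives
\begin{equation}\label{eq-narayana}
I_{k-1}=\sum_{\nu\in\NC(k)}q^{|\nu|}\qquad(k\geq1).
\end{equation}

A \emph{face sum} on $m$ gaps is a function of $l\in\mathbb Z_{>0}^m$ of the form
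\[
F(l)=\sum_\omega a_\omega\prod_{f\in\mathcal F_\omega}I_{l(f)+s_{\omega,f}}.
\]
Here each $\mathcal F_\omega$ is a partition of the set of gaps, the shifts are integers with $-|f|\leq s_{\omega,f}\leq2m$, and $\sum_\omega|a_\omega|\leq2^{\poly(m)}$ for a known polynomial. Our algorithms will be able to evaluate $F$, but will not know its terms.

\begin{lemma}\label{lem-pad}
Let $q>0$ be a fixed rational, and let $w:\NC(m)\to\mathbb Q$ satisfy $|w|\leq2^{O(m)}$. Define $\widehat w$ by $w(\sigma)=\sum_{\sigma'\leq\sigma}\widehat w(\sigma')$. Let $\tau$ range over the noncrossing partitions of the set padded according to $l$, and write $\tau^\circ$ for the restriction of $\tau$ to the original elements. Then
\[
\sum_\tau w(\tau^\circ)q^{|\tau|}=\sum_{\sigma\in\NC(m)}\widehat w(\sigma)\,q^{|\sigma|-m}\prod_{f\text{ a face of }\sigma}I_{l(f)-1},
\]
with $I$ as in \eqref{eq-narayana}. In particular, this is a face sum.
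\end{lemma}

\begin{proof}
To choose $\tau$ with $\tau^\circ\geq\sigma$ is to choose, in each face $f$ of $\sigma$, a noncrossing partition $\nu_f$ of its $|f|$ ports and $l(f)-|f|$ new elements. Since the faces and blocks of $\sigma$ form a tree with $m$ edges, $|\tau|=\sum_f|\nu_f|+|\sigma|-m$. The identity now follows from \eqref{eq-narayana}. The required bound holds because both the size and the M\"obius function of $\NC(m)$ are bounded by $4^m$.
\end{proof}

\subsection{Isolating the balanced terms}

Let $A\geq1$, and let $H$ be a positive integer. Consider a function $\psi$ defined at the points $z=1/\kappa$, where $\kappa$ is a positive multiple of $H$. We call $\psi$ \emph{$(A,H)$-tame}, with coefficients $\psi_0,\psi_1,\ldots$, if at all these points
\[
\Big|\psi(z)-\sum_{j<N}\psi_jz^j\Big|\leq A\,N!\,(Hz)^N\qquad\text{for all }N\geq0.
\]
This implies that $|\psi_j|\leq Aj!H^j$. Since $\sum_{j=0}^N j!(N-j)!\leq3N!$, the product of an $(A,H)$-tame function and an $(A',H)$-tame function is $(3AA',H)$-tame. A function that is analytic and bounded by $A$ on $|z|\leq2/H$ is $(2A,H)$-tame.

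\begin{lemma}\label{lem-extrapolate}
If $\psi$ is $(A,H)$-tame, then $\psi_n$ can be computed to within $2^{-B}$ in time polynomial in $\log A$, $H$, $n$ and $B$. The algorithm uses values $\psi(1/\kappa)$ with $\kappa$ polynomially bounded, each to polynomially many bits.
\end{lemma}

\begin{proof}
Take $N=2n+\lceil\log_2A\rceil+B+1$ and $K=(8HN^3)^2$. Interpolate $\psi$ at the points $1/(iK)$, $1\leq i\leq N$, by a polynomial of degree less than $N$, and read off the coefficient of $z^n$. In Lagrange's formula, this coefficient is a linear combination of the $N$ values, with multipliers of modulus at most $K^n2^NN^{2N}$. So it differs from $\psi_n$ by at most
\[
N\cdot K^n2^NN^{2N}\cdot A\,N!\,(H/K)^N\leq AK^{N/2}(4HN^3/K)^N=A2^{-N}\leq2^{-B-1}.
\]
The bound on the multipliers also shows that polynomially many bits of each value suffice.
\end{proof}

Let $r\in\mathbb Z^m$ satisfy $|r_i|\leq m$ for all $i$. A term $\omega$ of a face sum is \emph{balanced} if $r(f)=0$ for every $f\in\mathcal F_\omega$. Put $\gamma=\lambda^{3/2}(\lambda-\lambda')^{1/2}/(4\sqrt\pi)$.

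\begin{prop}\label{prop-extract}
Suppose every balanced term of $F$ with $a_\omega\ne0$ has $|\mathcal F_\omega|=b$, where $b\leq m$ is known. Then
\[
\Lambda=\sum_{\omega\text{ balanced}}a_\omega\prod_{f\in\mathcal F_\omega}\gamma\,\lambda^{s_{\omega,f}}|f|^{-3/2}
\]
can be computed to within $2^{-B}$ in time $\poly(m,B)$, using values $F(l)$ in which the entries of $l$ are bounded by $\poly(m,B)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem-extrapolate} three times.

\medskip\noindent\emph{Step 1: large padding.}
Fix $u_0\in(0,1]$ with $|\lambda'|<\lambda e^{-2u_0}$. Substituting $x=\lambda e^{-u}$ near the upper endpoint gives, for $|s|\leq2m$ and $L+s\geq0$,
\[
\lambda^{-L}I_{L+s}=\lambda^s\int_0^{u_0}e^{-Lu}u^{1/2}e^{-su}g(u)\,du+O\big(2^{O(m)}e^{-Lu_0}\big).
\]
Here $g$ is a fixed function, analytic on $|u|\leq2u_0$, with $\Gamma(\frac32)g(0)=\gamma$. Extend $e^{-su}g(u)$ by zero for $u>u_0$. By Cauchy's estimates, it differs from the first $i$ terms of its Taylor series by at most $2^{O(m)}(u/u_0)^i$, for all $u\geq0$. Integrating, we obtain
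\[
\lambda^{-L}I_{L+s}=\sum_{j<i}\gamma_j(s)L^{-3/2-j}
+O\Big(2^{O(m)}\big(u_0^{-i}\,\Gamma(i+\tfrac32)L^{-3/2-i}+e^{-Lu_0}\big)\Big),
\]
uniformly in $i\geq0$, where $\gamma_0(s)=\gamma\lambda^s$. Also $e^{-Lu_0}\leq N!(Lu_0)^{-N/2}$ for every $N$. So if $L=c/z^2$ with $c\geq\frac12$, then the left side is a tame function of $z$, with $A=2^{O(m)}$. For $H$ we may take any sufficiently large integer that makes $L$ integral.

Let $y$ be a rational with $0<y\leq1/(2m)$, and take $l_i=(1+yr_i)/z^2$. By the product rule, $\lambda^{-\sum_il_i}F(l)$ is $(2^{\poly(m)},H)$-tame, where $H$ is a fixed multiple of the denominator of $y$. Its coefficient of $z^{3b}$ is
\[
\Phi(y)=\sum_\omega a_\omega\sum_{(j_f)}\ \prod_{f\in\mathcal F_\omega}\gamma_{j_f}(s_{\omega,f})\big(|f|+yr(f)\big)^{-3/2-j_f},
\]
where the inner sum is over integers $j_f\geq0$ with $\sum_f(3+2j_f)=3b$. By Lemma \ref{lem-extrapolate}, we can compute $\Phi(y)$ to $B$ bits in time polynomial in $m$, $B$ and the denominator of $y$.

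The function $\Phi$ is a linear combination of products of $3b$ factors $(1+\beta y)^{-1/2}$, and the absolute values of its coefficients sum to at most $2^{\poly(m)}$. Each $\beta=r(f)/|f|$ is either zero or satisfies $1/m\leq|\beta|\leq m$. The products in which every $\beta$ is zero come from the balanced terms. These have $b$ faces, which forces every $j_f$ to be $0$, so they sum to $\Lambda$.

\medskip\noindent\emph{Step 2: continuation.}
Put $y=2\zeta/(m(1+\zeta^2))$ and $\Psi(\zeta)=\Phi(y)$. Writing $\beta'=\beta/m\in[-1,1]$, we have
\[
(1+\beta y)^{-1}=\frac{1+\zeta^2}{1+2\beta'\zeta+\zeta^2},
\]
and the roots of both quadratics lie on the unit circle. So $\Psi$ continues analytically to $|\zeta|<1$, where
\[
|\Psi(\zeta)|\leq2^{\poly(m)}(1-|\zeta|)^{-3b}.
\]
Step 1 evaluates $\Psi(1/\kappa)$ for integers $\kappa\geq4$. Lemma \ref{lem-extrapolate}, with $H=4$, therefore computes the Taylor coefficients of $\Psi$ at $0$. By Cauchy's estimates, $\poly(m,B,1/\delta)$ of these coefficients determine $\Psi$ to within $2^{-B}$ on $|\zeta|\leq1-\delta$. So we can evaluate $\Psi$ on that disc in time $\poly(m,B,1/\delta)$.

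\medskip\noindent\emph{Step 3: the limit.}
Put $\zeta=\mathrm i(1-z^2)$, so that $y\to\infty$ as $z\to0$. For $\beta\ne0$, we have $|\beta'|\geq m^{-2}$ and
\[
(1+\beta y)^{-1}=\frac{z^2(2-z^2)}{z^2(2-z^2)+2\mathrm i\beta'(1-z^2)}.
\]
On $|z|\leq1/(2m)$, this has modulus less than $1$, and is $z^2$ times a nonvanishing analytic function. Its square root, defined initially for small $z>0$, therefore extends analytically to that disc and vanishes at $0$. Thus $z\mapsto\Psi(\mathrm i(1-z^2))$ extends to an analytic function on the disc, bounded by $2^{\poly(m)}$, whose value at $0$ is $\Lambda$. Step 2 evaluates it at $z=1/\kappa$, taking $\delta=\kappa^{-2}$. Lemma \ref{lem-extrapolate}, with $H=4m$ and $n=0$, now gives $\Lambda$.

Each of the three steps increases the required precision and running time by a polynomial, so the whole computation takes polynomial time.
\end{proof}

\subsection{Programs and their diagrams}

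A \emph{program} on bits $x_1,\ldots,x_R$ is a list of instructions of two kinds. The instruction $\mathsf{new}(i)$ gives $x_i$ an arbitrary new value. The instruction $\mathsf{test}(i,j)$, where $|i-j|=1$, requires that $x_i\leq x_j$. A \emph{run} consists of initial values for the bits, and a value for each $\mathsf{new}$ instruction, such that every test is passed.

\begin{lemma}\label{lem-program}
Counting the runs of a program is $\sP$-hard, even when $R$ is required to be even.
\end{lemma}

\begin{proof}
Let $G$ be a planar bipartite graph with parts $U$ and $U'$. Its independent sets correspond to the assignments of bits to vertices for which $x_u\leq x_{u'}$ on every edge $uu'$ with $u\in U$ and $u'\in U'$. Represent $G$ as in Theorem \ref{thm-known}(iii). Perturb the drawing so that the vertices lie in different rows, and add an empty row if necessary to make the number $R$ of rows even. Use one bit for each row, and sweep from left to right.

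At the left end of a vertex in row $i$, issue $\mathsf{new}(i)$. At an edge joining rows $i<j$, none of the intermediate rows is currently occupied by its vertex. Issue $\mathsf{new}$ for each intermediate row, then tests forcing $x_i=x_{i+1}=\cdots=x_{j-1}$, and then the appropriate test between rows $j-1$ and $j$. The initial values are never read. So the number of runs is $2^R$ times the number of independent sets, and Theorem \ref{thm-known}(ii) applies.
\end{proof}

We now draw a program, with $R$ even, as an array of \emph{cells} with $R$ rows. Each column is a vertical strip, with \emph{sites} at heights $1,\ldots,5R+4$ on both sides. A \emph{chord of slant $s$ in row $i$} joins the site at height $5i-s$ on the left to the site at height $5i+s$ on the right. A \emph{blank} cell contains one chord, of slant $0$. An \emph{ordinary} cell contains two chords, of slants $1$ and $-1$.

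The first and last columns are entirely blank. Between them, the instructions are drawn in order, with at least one entirely ordinary column before and after each.
\begin{itemize}
\item The instruction $\mathsf{new}(i)$ is one column, blank in row $i$ and ordinary elsewhere.
\item A test on rows $i$ and $i+1$ is two columns. The first has chords of slants $3,-1$ in row $i$, chords of slants $1,-3$ in row $i+1$, and is ordinary elsewhere. The second is its mirror image; see Figure \ref{fig-test}.
\end{itemize}
Different chords have different ends, and two chords in the same cell always cross. The only other crossings are between chords of slants $3$ and $-3$ in a test.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=.32cm]
\fill[blue!10] (0,-4) rectangle (3,9);
\fill[blue!10] (5,-4) rectangle (8,9);
\draw[red,thick] (0,-3)--(3,3) (0,8)--(3,2) (8,-3)--(5,3) (8,8)--(5,2);
\draw[thick] (0,1)--(3,-1) (0,4)--(3,6) (8,1)--(5,-1) (8,4)--(5,6);
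\foreach \y in {-1,2,3,6} \draw[dashed] (3,\y)--(5,\y);
\foreach \y in {-3,1,4,8} {\draw[dashed] (-1,\y)--(0,\y); \draw[dashed] (8,\y)--(9,\y);}
\node[left] at (-1,-1) {row $i$};
\node[left] at (-1,6) {row $i+1$};
\end{tikzpicture}
\caption{A test. Chords are solid and links are dashed. The two red rails cross, and so exclude each other.}
\label{fig-test}
\end{figure}

Between horizontally adjacent cells, we join the facing ends of the chords by \emph{links}. If neither cell is blank, we link the upper ends and link the lower ends. If one is blank, we link its end to both ends in the other. To the right of the array we link rows $1$ and $2$, rows $3$ and $4$, and so on. To the left we link rows $2$ and $3$, rows $4$ and $5$, and so on, and finally rows $R$ and $1$. Let $u,v$ be the ends of this last link. No two links cross, and the links arrange all the cells in a single cycle. Let $t$ be the number of cells.

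Along a maximal stretch of non-blank cells in a row, the chords and links form two \emph{rails}, which exchange places in every column. Label the rails $0$ and $1$, so that rail $1$ is the upper one on the left side of each even-numbered column. A test beginning in an even column then has a crossing between rail $0$ of row $i$ and rail $1$ of row $i+1$. A test beginning in an odd column has the opposite labels. By inserting ordinary columns, we arrange that the crossing rails of each test represent the pair of values that it forbids.

Finally, join consecutive columns alternately at the top and at the bottom, to form one disc. The chords lie inside this disc and the links lie outside it. Number the sites $1,\ldots,m$ around its boundary. Give them colours $h(i)\in\{1,\ldots,m\}$, so that two distinct sites have the same colour exactly when they are the ends of a chord. Put
\[
r_i=h(i+1)-h(i),
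\]
with indices modulo $m$. A \emph{selection} is a choice of one chord from each cell, such that chords in consecutive cells of the cycle are linked, and no two chosen chords cross.

\begin{lemma}\label{lem-selection}\leavevmode
\begin{itemize}
\item[\rm(i)] Selections are in bijection with runs.
\item[\rm(ii)] Every selection cuts the disc into $t+1$ faces. The numbers of gaps in these faces do not depend on the selection.
\item[\rm(iii)] A noncrossing partition of the sites has $r(f)=0$ for all its faces if and only if each of its blocks is monochromatic.
\end{itemize}
\end{lemma}

\begin{proof}
(i). A selection chooses one rail in each stretch. The stretches correspond to the initial values and the $\mathsf{new}$ instructions, and avoiding crossings amounts to passing the tests.

(ii). The chosen chords are met in a fixed order as we travel along the joined columns. The number of gaps between consecutive chords, or beyond an extreme chord, depends on each chord only through the sum of the heights of its ends. In row $i$ this sum is $10i$, whatever the slant.

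(iii). The gaps between two elements $i,j$ of a block form a union of faces, and $r$ sums to $h(j)-h(i)$ over them. Conversely, if all blocks are monochromatic, then the sum of $r$ around each face telescopes to $0$.
\end{proof}

\begin{thm}\label{thm-JM}\leavevmode
\begin{itemize}
\item[\rm(i)] Computing $e_{\J}(\alpha)$, for projections $\alpha$ of rank $2$, is $\sP$-complete.
\item[\rm(ii)] Computing $e_{\M}(\alpha)$, for projections $\alpha$ of rank $1$, is $\sP$-complete.
\item[\rm(iii)] For each fixed positive rational $q\ne1$, computing $\sZ_q(\rho)$ is $\sP$-hard.
\end{itemize}
\end{thm}

\begin{proof}
Take the diagram of a program. In each case we construct a face sum $F$ that can be evaluated using the function in question, and whose nonzero balanced terms correspond to the selections. These terms will all have the same coefficient $a_\omega$ and the same total shift $\sum_fs_{\omega,f}$. By Lemma \ref{lem-selection}, the number $\Lambda$ of Proposition \ref{prop-extract}, with $b=t+1$, is then the number of runs multiplied by an explicit constant of modulus at least $2^{-\poly(m)}$. Approximating $\Lambda$, dividing and rounding gives the number of runs, and Lemma \ref{lem-program} completes the proof.

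\medskip\noindent(i). Let $\rho$ be the partition of the sites into the connected components of the links, with the link $uv$ omitted. Put $F(l)=\sJ(\rho[l];u,v)$. By Lemma \ref{lem-translate}(iii), this is a value of $e_{\J}$. Lemma \ref{lem-pad} applies with $q=1$, where $w(\sigma)$ is $1$ if $u$ and $v$ are connected in $\Gamma(\rho,\sigma)$, and is $0$ otherwise.

By Lemma \ref{lem-selection}(iii), a balanced partition $\sigma$ consists of a noncrossing set $X$ of chords, together with singletons. In particular, $X$ contains at most one chord from each cell. A path from $u$ to $v$ must pass through every cell, so $w(X)=1$ exactly when $X$ is a selection. The partitions below $X$ correspond to its subsets, and no selection properly contains another. Hence $\widehat w(X)=w(X)$. All the shifts are $-1$.

\medskip\noindent(iii). Now let $\rho$ be the partition given by all the links. By \eqref{eq-loops},
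\[
\sZ_q(\rho[l])=q^{m-|\rho|}\sum_\tau w(\tau^\circ)q^{|\tau|},
\qquad\text{where}\qquad w(\sigma)=q^{2(c(\rho,\sigma)-|\sigma|)}.
\]
Indeed, each block of $\tau$ that contains no original element gives one additional component.

Regard a noncrossing set $X$ of chords as a graph on the blocks of $\rho$. This graph has exactly one cycle if $X$ is a selection, and is a forest otherwise. So $w(X)=q^{2(|\rho|-m)}q^2$ in the first case, and $w(X)=q^{2(|\rho|-m)}$ in the second. It follows that
\[
\widehat w(X)=q^{2(|\rho|-m)}\cdot
\begin{cases}
1&\text{if $X$ is empty,}\\
q^2-1&\text{if $X$ is a selection,}\\
0&\text{otherwise.}
\end{cases}
\]
The term of Lemma \ref{lem-pad} indexed by the empty set is a known multiple of a Narayana polynomial \eqref{eq-narayana}, and can be computed in polynomial time. Subtracting it from $\sZ_q(\rho[l])$ gives the required face sum, since $q^2\ne1$.

\medskip\noindent(ii). Replace each site that carries two links by two adjacent points, one for each link, and regard every other site as a single point. The links then form a noncrossing partial matching $A$. Let $A[l]$ be obtained by inserting $l_i-1$ unmatched points into gap $i$, where the gaps are still those between sites. Put $F(l)=\sM(A[l];v)$, which is a value of $e_{\M}$ by Lemma \ref{lem-translate}(ii).

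Classify the matchings $B$ counted by $F(l)$ according to the set $X$ of arcs of $B$ on the cycle through $v$. The inserted points cannot lie on this cycle, so the possibilities for $X$ do not depend on $l$. Given $X$, the rest of $B$ is an arbitrary noncrossing partial matching of the unused points in each region cut out by $X$. A region with no gap has no unused point. A region with gap set $f\ne\varnothing$ has $l(f)+s$ unused points, where $s+|f|$ is its number of unused original points. So $F$ is a face sum of Motzkin numbers, with one term of coefficient $1$ for each $X$.

As in Lemma \ref{lem-selection}(iii), $X$ is balanced exactly when each of its arcs follows a chord or joins the two points of one site. Suppose this holds. Consider the cuts of the cycle of cells that pass between two consecutive cells, or through the middle of a cell. The cycle through $v$ crosses the cut at the link $uv$ exactly once, so it crosses every cut an odd number of times. It can cross each cut at most twice, and hence does so exactly once. In particular, it never uses both links at a site, so no arc of $X$ lies within a site. Thus $X$ is a selection. Conversely, each selection arises from exactly one $X$. Every such $X$ uses $2t$ points, so the total shift is constant.
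\end{proof}

\section{Consequences and remarks}\label{sect-end}

An \emph{inverse} of a semigroup element $\alpha$ is an element $\beta$ such that $\alpha\beta\alpha=\alpha$ and $\beta\alpha\beta=\beta$.

\begin{cor}
For each of the families $\J_n$, $\M_n$ and $\K_n$, counting the inverses of a given element is $\sP$-complete.
\end{cor}

\begin{proof}
Membership in $\sP$ is clear, once we note that an element of $\K_n$ with an inverse has first coordinate $0$, as do its inverses. In any semigroup, the map $\beta\mapsto(\alpha\beta,\beta\alpha)$ is a bijection from the inverses of $\alpha$ to the pairs of idempotents in $R_\alpha\times L_\alpha$ \cite[Section 2.3]{Howie}. If $\alpha$ is a projection, then reflection interchanges $R_\alpha$ and $L_\alpha$. So the number of inverses is the square of the number of idempotents in $R_\alpha$, and Theorems \ref{thm-K} and \ref{thm-JM} apply.
\end{proof}

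\begin{rem}
Theorem \ref{thm-JM}(iii) settles the complexity of the row sums for every rational $q\geq0$, since $\sZ_0=0$ and $\sZ_1$ is a Catalan number. Theorem \ref{thm-K} shows that the derivative of $\sZ_q$ at $q=0$ is hard as well. Our argument does not cover negative $q$, where the two endpoints $\lambda$ and $\lambda'$ have the same modulus.
\end{rem}

\begin{rem}
Exactness is essential in Theorem \ref{thm-JM}(i) and (ii). In the setting of Lemma \ref{lem-translate}(ii) and (iii), a uniformly random lower half makes the required connection directly with probability at least a constant multiple of $m^{-3/2}$. So random sampling approximates these counts, to any prescribed relative error, in polynomial time. We do not know whether $\sT(\rho)$ can be approximated efficiently.
\end{rem}

\begin{rem}\label{rem-total}
The total number of idempotents in $\J_n$, $\M_n$ or $\K_n$ has only one instance for each degree, and its value has $O(n)$ bits. The same is true of the meandric numbers. With $n$ given in unary, such a function cannot be $\sP$-hard unless $\sP$ has circuits of polynomial size. So our theorems have no direct analogue for the totals, whose complexity remains open. They do show that, unless all of $\sP$ is solvable in polynomial time, an efficient method for the totals could not also count the idempotents in each $\R$-class, as is possible for the Brauer monoid.
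\end{rem}

\begin{thebibliography}{99}\footnotesize

\bibitem{CH} R.~Cori and G.~Hetyei. Spanning hypertrees, vertex tours and meanders. arXiv:2110.00176.

\bibitem{DGG} P.~Di Francesco, O.~Golinelli and E.~Guitter. Meanders and the Temperley--Lieb algebra. \emph{Comm. Math. Phys.} 186 (1997), 1--59.

\bibitem{D1} I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde and N.~Loughlin. Enumeration of idempotents in diagram semigroups and algebras. \emph{J. Combin. Theory Ser. A} 131 (2015), 119--152.

\bibitem{D2} I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde, N.~Loughlin and J.~D.~Mitchell. Enumeration of idempotents in planar diagram monoids. arXiv:1507.04838.

\bibitem{DEG} I.~Dolinka, J.~East and R.~D.~Gray. Motzkin monoids and partial Brauer monoids. \emph{J. Algebra} 471 (2017), 251--298.

\bibitem{EEMP} J.~East, A.~Egri-Nagy, J.~D.~Mitchell and Y.~P\'eresse. Computing finite semigroups. \emph{J. Symbolic Comput.} 92 (2019), 110--155.

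\bibitem{FN} M.~Fukuda and I.~Nechita. Generating series and matrix models for meandric systems with one shallow side. \emph{Ann. Inst. Henri Poincar\'e D} 11 (2024), 299--330.

\bibitem{GNP} I.~P.~Goulden, A.~Nica and D.~Puder. Asymptotics for a class of meandric systems, via the Hasse diagram of $NC(n)$. \emph{Int. Math. Res. Not.} (2020), 983--1034.

\bibitem{Hall} H.~T.~Hall. Meanders in a Cayley graph. arXiv:math/0606170.

\bibitem{HR} T.~Halverson and A.~Ram. Partition algebras. \emph{European J. Combin.} 26 (2005), 869--921.

\bibitem{Howie} J.~M.~Howie. \emph{Fundamentals of Semigroup Theory}. Oxford University Press, 1995.

\bibitem{JVW} F.~Jaeger, D.~L.~Vertigan and D.~J.~A.~Welsh. On the computational complexity of the Jones and Tutte polynomials. \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990), 35--53.

\bibitem{Kauffman} L.~H.~Kauffman. Idempotents in the Temperley--Lieb monoid and other categories. arXiv:2609.34282.

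\bibitem{LF} K.~W.~Lau and D.~G.~FitzGerald. Ideal structure of the Kauffman and related monoids. \emph{Comm. Algebra} 34 (2006), 2617--2629.

\bibitem{NS} A.~Nica and R.~Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{RT} P.~Rosenstiehl and R.~E.~Tarjan. Rectilinear planar layouts and bipolar orientations of planar graphs. \emph{Discrete Comput. Geom.} 1 (1986), 343--353.

\bibitem{TT} R.~Tamassia and I.~G.~Tollis. A unified approach to visibility representations of planar graphs. \emph{Discrete Comput. Geom.} 1 (1986), 321--341.

\bibitem{Vadhan} S.~P.~Vadhan. The complexity of counting in sparse, regular, and planar graphs. \emph{SIAM J. Comput.} 31 (2001), 398--427.

\bibitem{Valiant} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.

\bibitem{Vertigan} D.~Vertigan. The computational complexity of Tutte invariants for planar graphs. \emph{SIAM J. Comput.} 35 (2005), 690--712.

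\bibitem{Wilcox} S.~Wilcox. Cellularity of diagram algebras as twisted semigroup algebras. \emph{J. Algebra} 309 (2007), 10--31.

\bibitem{Wilf} H.~S.~Wilf. What is an answer? \emph{Amer. Math. Monthly} 89 (1982), 289--292.

\end{thebibliography}

\end{document}
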